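\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A diffusive speed limit on the phase ordering of the isolated Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the energy-conserving Gross-Pitaevskii equation in dimensions
$d=2,3$, started from a cold, incoherent state of independent domains of size
$\ell$, with vortices between them. We prove that, up to logarithms, coherence
cannot spread beyond $\ell$ before a time $m_a\ell^2/\hbar$, where $m_a$ is the
atomic mass. The bound holds at every interaction strength and uniformly in the
volume. It needs no scaling hypothesis, kinetic closure or dissipation. On the
time scale of sound, the dynamics reduces to linear Josephson precession around
frozen vortices, and this precession is shown to be incapable of ordering the
gas. Any growth law whose rate is independent of the initial state must
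therefore have exponent $z\geq2$, rather than the $z=1$ proposed by Damle,
Majumdar and Sachdev. The late stages at a fixed non-zero temperature are not
covered.
\end{abstract}
\maketitle

Experiments on homogeneous atomic gases can now follow the formation of a
condensate in an isolated system~\cite{gazo,mart,morris}. An incoherent cloud of
low energy orders through the growth of a coherence length. In $d=3$ the square
of this length increases at a rate close to $3.4\,\hbar/m_a$, whatever the
strength of the interactions~\cite{mart}. This is surprising, because stronger
interactions make sound faster, and sound is a wave of the phase. Here we ask
whether a speed limit of this kind can be deduced from the equation of motion.

In the theory of phase ordering~\cite{bray}, the size of a coherent region grows
as $t^{1/z}$. Damle, Majumdar and Sachdev~\cite{dms} brought this theory to the
Bose gas, and emphasized the Josephson precession of the phase. From a linear,
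vortex-free model and from simulations of the Gross-Pitaevskii (GP) equation,
they concluded that $z=1$, so that the condensate grows as $t^d$. Vortex
phenomenology~\cite{svist} and kinetic theory~\cite{kinetic} suggest instead
$z=2$. Recent simulations in $d=2$ give values from about $1.5$ near the
transition to about $1.9$ near zero temperature~\cite{groszek}, and the measured
rate has been estimated from a kinetic closure~\cite{cao} and from a model of
phase diffusion~\cite{liang}. None of these arguments is a proof. The rigorous
bounds on the spreading of correlations in lattice systems~\cite{bhv} are
ballistic, and allow $z=1$. The closest rigorous results on the GP equation treat
smooth sound waves without vortices~\cite{bds}, or specially prepared
configurations of point vortices~\cite{vortex}. We know of no earlier
derivation from that equation of a bound slower than ballistic on the growth of
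coherence from a random state.

We use units in which $\hbar$, $m_a$, the reference density, the healing length
$\xi$ and the speed of sound are unity. After a global phase rotation the GP
equation is
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+m\psi,\qquad m=|\psi|^2-1 ,
\label{gp}
\end{equation}
in a periodic cube of side $L$. Smooth initial data $\psi_0$ have smooth
solutions for all times~\cite{bourgain}, which conserve $\int|\psi|^2$ and
$\int(|\nabla\psi|^2+m^2)$. The current is $j={\rm Im}\,\psi^*\nabla\psi$.

The initial ensemble is built on a cubic lattice of spacing $\ell$, with
$L/\ell\geq8$ an integer. Each site $\nu$ carries an independent random vector
$\zeta_\nu$, which has the same distribution as $-\zeta_\nu$. We assume:
\begin{enumerate}
\item[(a)] $\psi_0(y)$ is an odd function of the variables $\zeta_\nu$ with
$|\nu-y|_\infty\leq\ell$, and does not depend on the others.
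\item[(b)] Averaged over the ensemble and over any lattice cell, $|\psi_0|^2$ is
at most $1$, and $|\nabla\psi_0|^2+m_0^2+|j_0|^2$ is at most $e=A/\ell^2$, where
$A\geq1$.
\end{enumerate}
Thus the phases of distant domains are independent, and the excitation energy
per particle is at most of order $A\hbar^2/m_a\ell^2$. The interaction strength
enters through the ratio $\ell/\xi$, which is $\ell$ in our units.

The basic example is a state of Kibble's type~\cite{kibble}. Let the $\zeta_\nu$
be standard complex Gaussians. Let $W$ be real, smooth and supported in
$|y|_\infty\leq1$, with the squares of its integer translates summing to one, and
set
\begin{equation}
\psi_0=\frac{Z}{\sqrt{|Z|^2+\ell^{-2}}},\qquad
Z(y)=\sum_\nu W\!\left(\frac{y-\nu}{\ell}\right)\zeta_\nu .
\label{kib}
\end{equation}
The zeros of $Z$ are vortices with spacing of order $\ell$. At each point,
$|Z|^2$ is exponentially distributed and independent of $\nabla Z$. Since
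$|j_0|^2\leq|\nabla\psi_0|^2\leq|\nabla Z|^2/(|Z|^2+\ell^{-2})$ and
$m_0^2=(1+\ell^2|Z|^2)^{-2}$, condition (b) holds with $A=O(\ln(2+\ell))$. For
weak interactions, $\ell\leq1$, the Gaussian field $\psi_0=Z$ is also admissible,
with $A=O(1)$.

Angular brackets will denote an average over the ensemble and over a uniformly
distributed point $x$. At all times, $\langle|\psi|^2\rangle\leq1$ and
$\langle|\nabla\psi|^2+m^2\rangle\leq e$. The equal-time correlator
$G(r,t)=\langle\psi^*(x,t)\psi(x+r,t)\rangle$ therefore obeys $|G|\leq1$. We
always take $|r|\leq L/4$. We fix a smooth, radial $h\geq0$ of unit integral,
supported in the unit ball, and write $\bar f$ for the convolution of $f$ with
$h_\delta(y)=\delta^{-d}h(y/\delta)$. The symbol $\lesssim$ hides constants that
depend only on $d$ and $h$.

We shall prove two statements.

({\em i}) {\em The problem is solvable on the time scale of sound.} Let
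$\ell\geq1$ and $\delta=\ell^{2/3}$, and let $|r|$ and $t$ be at most a fixed
multiple of $\ell$. Under (b) alone,
\begin{equation}
G(r,t)=\left\langle\psi_0^*(x)\psi_0(x+r)\,
e^{i[\bar\chi(x+r,t)-\bar\chi(x,t)]}\right\rangle+O(A\ell^{-1/3}),
\label{res1}
\end{equation}
where the Fourier components of $\chi$ are
\begin{equation}
\hat\chi(k,t)=ik\cdot\hat j_0\,\frac{1-\cos|k|t}{k^2}
-\hat m_0\,\frac{\sin|k|t}{|k|}.
\label{chi}
\end{equation}
This $\chi$ solves the undamped version of the linear Josephson equations of
Ref.~\cite{dms}. Here those equations follow from the nonlinear dynamics, and
vortices are allowed.

({\em ii}) {\em The gas does not order before the diffusive time.} Under (a) and
(b), for every $\ell$, every $L$ and every $M=|r|/\ell\geq1$,
\begin{equation}
|G(r,t)|\lesssim\frac{\sqrt A}{M^{1/3}}\qquad\mbox{for}\qquad
0\leq t\leq t_M=\frac{\ell^2}{M^{10}\sqrt{\ln(2+\ell)}} .
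\label{res2}
\end{equation}
The same bound holds for the density of particles at zero momentum,
$S(0,t)/L^d=\langle|L^{-d}\int\psi|^2\rangle$, for any $1\leq M\leq L/4\ell$.
This is our main result. In ordinary units,
$t_M=(m_a\ell^2/\hbar)M^{-10}/\sqrt{\ln(2+\ell/\xi)}$. For the state (\ref{kib})
the coherence length therefore remains $O(\ell\ln^{3/2}\ell)$ up to a time
$\ell^2/({\rm power\ of}\ \ln\ell)$, although sound crosses a domain in the far
shorter time $\ell$.

We begin by showing that at low energy the coherence is determined by the
smoothed current. Let $\delta\geq1$, and define
\begin{equation}
\Theta(x,t)=\int_0^1d\lambda\;r\cdot\bar j(x+\lambda r,t).
\end{equation}
We claim that at every time
\begin{equation}
\left\langle\left|\psi^*(x)\psi(x+r)-e^{i\Theta(x)}\right|\right\rangle
\lesssim|r|\delta e+\delta\sqrt e .
\label{slave}
\end{equation}
Put $\Psi=\bar\psi$, $J={\rm Im}\,\Psi^*\nabla\Psi$ and $\mu=|\Psi|^2-1$. The
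local variance
$V(x)=\int dy\,h_\delta(y)|\psi(x-y)-\Psi(x)|^2=\bar m-\mu$ has mean at most
$\delta^2e$, and so does $|\psi-\Psi|^2$. As in Ref.~\cite{cet}, we write
\[
\bar j-J={\rm Im}\int dy\,h_\delta(y)\,[\psi(x-y)-\Psi(x)]^*\,\nabla\psi(x-y),
\]
which gives $\langle|\bar j-J|\rangle\leq\delta e$. Moreover
$0\leq V\leq1+\bar m$ implies $V^2\leq2V+\bar m^2$, and hence
$\langle\mu^2\rangle\lesssim\delta^2e$.

Now let $U=\Psi/\max(|\Psi|,\frac12)$. Where $|\Psi|>\frac12$ we have
$U=e^{i\vartheta}$ and $\nabla U-iJU=-i\mu U\nabla\vartheta$. Elsewhere $U=2\Psi$
and $|\mu|\geq\frac34$. In both cases
\[
|\nabla U-iJU|\lesssim|\mu||\nabla\Psi|,\qquad
|\Psi-U|+\left|1-|U|^2\right|\lesssim|\mu| .
\]
It follows that $\langle|\nabla U-i\bar jU|\rangle\lesssim\delta e$. Integration
along the segment from $x$ to $x+r$ gives
$\langle|U(x+r)-U(x)e^{i\Theta}|\rangle\lesssim|r|\delta e$. Multiplying by
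$U^*(x)$, and then replacing $U$ by $\psi$ and $|U|^2$ by $1$ at a cost
$\lesssim\delta\sqrt e$, we obtain (\ref{slave}). The segment was not required to
avoid the vortices.

The evolution of $\Theta$ follows from the conservation of number and momentum,
which for (\ref{gp}) read
\begin{equation}
\partial_tm+\nabla\cdot j=0,\qquad
\partial_tj+\nabla m=-\nabla\cdot\sigma+\tfrac14\nabla\nabla^2m ,
\label{cons}
\end{equation}
with
$\sigma_{ab}={\rm Re}\,\partial_a\psi^*\partial_b\psi+\frac12m^2\delta_{ab}$. As
in the theory of vortex motion~\cite{vortex}, the useful fact is that $|\sigma|$
is bounded by the energy density. We have $\Theta(x,t)=\int dy\,v_0(y-x)\cdot
j(y,t)$, where
\[
v_0(y)=r\int_0^1d\lambda\,h_\delta(y-\lambda r),\qquad
q\equiv\nabla\cdot v_0=h_\delta(y)-h_\delta(y-r).
\]
Let $v(y,\tau)$ and $p(y,\tau)$ solve $\partial_\tau v=\nabla p$ and
$\partial_\tau p=\nabla\cdot v$, with $v=v_0$ and $p=0$ at $\tau=0$. Explicitly,
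\begin{equation}
v=v_0+\nabla\phi,\qquad
\hat\phi=\hat q\,\frac{1-\cos|k|\tau}{k^2},\qquad
\hat p=\hat q\,\frac{\sin|k|\tau}{|k|}.
\label{dual}
\end{equation}
Differentiate $\int dy\,(v\cdot j+pm)$ with respect to $t'$, taking $j,m$ at
$(y,t')$ and $v,p$ at $(y-x,t-t')$. The left-hand sides of (\ref{cons}) drop out,
and we find the exact decomposition
\begin{align}
\Theta(x,t)&=\Theta(x,0)+X(x)+D(x),\label{dec}\\
X(x)&=\int dy\,(\nabla\phi,p)(y-x,t)\cdot w(y)
=\bar\chi(x+r,t)-\bar\chi(x,t),\label{X}\\
D(x)&=\int_0^tdt'\int dy\;{\cal K}(y-x,t-t')\cdot{\cal S}(y,t').\label{D}
\end{align}
Here $w=(j_0,m_0)$, ${\cal S}=(\sigma,\,m/\delta^2)$ and
${\cal K}=(\nabla v,\,-\frac14\delta^2\nabla^2\nabla\cdot v)$. The term $X$ is
linear sound, and $D$ contains the nonlinearity and the dispersion.

Three properties of (\ref{D}) will be used. First,
\begin{equation}
\langle|{\cal S}|\rangle\lesssim e+\sqrt e/\delta^2\lesssim e
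\qquad\mbox{if}\quad\delta^2\sqrt e\geq1 .
\label{source}
\end{equation}
Second, ${\cal K}(y,\tau)$ vanishes for $|y|>\tau+|r|+\delta$, because sound has
unit speed. Third, for $\delta\leq\ell$ and any derivative $\partial^\alpha$ in
$(y,\tau)$ of order $|\alpha|\leq3$,
\begin{equation}
\|\partial^\alpha{\cal K}(\cdot,\tau)\|_2\lesssim
|r|^{1/2}\delta^{-(d+1)/2-|\alpha|}.
\label{kern}
\end{equation}
Indeed, the wave equation conserves the $L^2$ norm of each spatial derivative of
$(v,p)$. A derivative of $v_0$ of order $n$ has supremum
$\lesssim\delta^{1-d-n}$ and $L^1$ norm $\lesssim|r|\delta^{-n}$, and the product
of these bounds its squared $L^2$ norm.

Statement ({\em i}) now follows. With $\delta=\ell^{2/3}$ and $|r|,t=O(\ell)$,
the error in (\ref{slave}) is $O(A\ell^{-1/3})$, and the condition in
(\ref{source}) holds. The support of ${\cal K}$ has volume $O(\ell^d)$, so
\[
\langle|D|\rangle\lesssim et\,\sup_\tau\|{\cal K}\|_1
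=O\!\left(A\ell^{-1}(\ell/\delta)^{(d+1)/2}\right)=O(A\ell^{-1/3}).
\]
Using (\ref{slave}) at times $t$ and $0$ in (\ref{dec}) gives (\ref{res1}).

This solution shows that no speed limit can follow from the energy alone. Take
$\psi_0=\exp[i\alpha_0\cos(2\pi y_1/\ell)]$, where $\alpha_0$ is the first zero of
the Bessel function $J_0$. This state obeys (b) with $A=O(1)$ and has no
particles at zero momentum. Yet at $t=\ell/4$ the phase $\chi$ cancels the initial
phase, so by (\ref{res1}) and periodicity $G=1-O(\ell^{-1/3})$ at all distances.
Sound can thus produce a complete condensate in a ballistic time. To prove
({\em ii}) we must show that this does not happen to independent domains. We must
do so for times up to nearly $\ell^2$, when (\ref{source}) and (\ref{kern}) no
longer make $D$ small.

For the proof of ({\em ii}), set $\epsilon=\sqrt A\,M^{-1/3}$. Since $|G|\leq1$,
we may assume $\epsilon\leq1$ and $M\geq100$. Then $G(r,0)=0$ by (a). Suppose
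first that $M>\ell^{1/4}$, which includes all weakly interacting cases. The
kinetic terms cancel in $\partial_tG$, leaving
\[
|\partial_tG|=\left|\langle\psi^*(x)\psi(x+r)[m(x+r)-m(x)]\rangle\right|
\leq2\sqrt e\,(1+\sqrt e).
\]
For $t\leq t_M$ this gives
$|G|\lesssim\sqrt A\,\ell M^{-10}+AM^{-10}\lesssim\epsilon$, as required. From
now on $100\leq M\leq\ell^{1/4}$, and we choose
\begin{equation}
\delta=\ell M^{-5/3}.
\end{equation}
Then $\delta\geq1$ and $\delta^2\sqrt e\geq1$, and the error in (\ref{slave}) is
$\lesssim\epsilon$.

The idea is to reverse the sign of the initial field in many large cubes, chosen
at random. This leaves the ensemble unchanged. We show that $X$ hardly notices the
reversals, and that $D$ is too constrained to undo them. Define
\[
x_\beta=x+4|r|\beta,\qquad\beta\in\{0,\dots,n-1\}^d,\qquad
n=\left\lfloor\frac{\min(L,\max(t,4|r|))}{4|r|}\right\rfloor\geq1 .
\]
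There are $N=n^d$ such points, at mutual distances at least $4|r|$. Let $b$ be
uniform in $[|r|/8,|r|/4]$ and let $s_\beta=\pm1$ be fair signs, all independent
of each other and of $x$ and $\zeta$. Replace $\zeta_\nu$ by $s_\beta\zeta_\nu$
whenever $|\nu-x_\beta|_\infty\leq b$, and mark with a superscript $s$ all
quantities computed from the new data. Angular brackets now include the averages
over $b$ and $s$.

For fixed $x$, $b$ and $s$, the new data have the same distribution as the old.
All the estimates above therefore apply to them, at each of the points $x_\beta$.
The point $x_\beta$ is deep inside its cube. Since $|r|_\infty\geq|r|/\sqrt3$, the
point $x_\beta+r$ is well outside every cube. So by (a)
\begin{equation}
\psi_0^{s*}(x_\beta)\,\psi_0^s(x_\beta+r)
=s_\beta\,\psi_0^*(x_\beta)\,\psi_0(x_\beta+r).
\label{flip}
\end{equation}
The density and current are insensitive to an overall sign. Hence $w^s-w$
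vanishes outside the set $\Sigma$ of points $y$ with
$\big||y-x_\beta|_\infty-b\big|\leq2\ell$ for some $\beta$.

Consider the sound term. We claim that
\begin{equation}
\langle|X^s(x_\beta)-X(x_\beta)|^2\rangle\lesssim\epsilon^2 .
\label{blind}
\end{equation}
Let $X'$ be the convolution of $X$ with $h_{\delta'}$, where
$\delta'=\ell M^{-1/3}$. From (\ref{chi}) and (b),
$\langle|\nabla\chi|^2\rangle\lesssim e$. Thus
$\langle|X-X'|^2\rangle\lesssim\delta'^2e=\epsilon^2$, and likewise for $X^s$, so
it suffices to prove (\ref{blind}) for $X'$. By (\ref{X}),
$X'(x)=\int dy\,K(y-x)\cdot w(y)$, where $K$ is the convolution of
$(\nabla\phi,p)$ with $h_{\delta'}$. Using (\ref{dual}) and
$|\hat q|\leq\min(2,|k||r|)$,
\begin{equation}
\|K\|_2^2\leq\frac{4}{L^d}\sum_{k\neq0}
\frac{|\hat h_{\delta'}|^2\,|\hat q|^2}{k^2}\lesssim
\begin{cases}\ln(|r|/\delta'),&d=2,\\[2pt] 1/\delta',&d=3,\end{cases}
\end{equation}
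uniformly in $t$ and $L$. In both cases
$\ell^{d-2}\|K\|_2^2\lesssim M^{1/3}$.

Fix $x$, $b$ and $s$, and let ${\mathbb E}_\zeta$ be the average over $\zeta$. The
field $w^s-w$ has mean zero, and its values at points with
$|y-y'|_\infty>2\ell$ are independent. Put
$g^2={\mathbb E}_\zeta|w^s-w|^2\leq4{\mathbb E}_\zeta|w|^2$. Then
\begin{align*}
{\mathbb E}_\zeta|X'^s(x_\beta)-X'(x_\beta)|^2
&\leq\iint\limits_{\substack{y,y'\in\Sigma\\|y-y'|_\infty\leq2\ell}}
dy\,dy'\,|K(y-x_\beta)|\,|K(y'-x_\beta)|\,g(y)g(y')\\
&\lesssim\ell^de\int_\Sigma dy\,|K(y-x_\beta)|^2 .
\end{align*}
The last step uses
$2|K(y)||K(y')|g(y)g(y')\leq|K(y)|^2g(y')^2+|K(y')|^2g(y)^2$ and (b). A given
point $y$ belongs to $\Sigma$ only for $b$ in an interval of length $4\ell$, which
has probability at most $32/M$. The average over $b$ is therefore
$\lesssim A\ell^{d-2}\|K\|_2^2/M\lesssim\epsilon^2$. This proves (\ref{blind}).

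We can now express $G$ in terms of the signs. Choose $|\omega|=1$ so that
$\omega G(r,t)=|G(r,t)|$. Apply (\ref{slave}) and (\ref{dec}) to the new data at
each $x_\beta$. By (\ref{flip}) and (\ref{slave}) at time zero,
$e^{i\Theta^s(x_\beta,0)}$ may be replaced by $s_\beta e^{i\Theta(x_\beta,0)}$. By
(\ref{blind}), $X^s$ may be replaced by $X$. The result is
\begin{equation}
|G(r,t)|=\Big\langle\frac1N\sum_\beta s_\beta F_\beta\big(D^s(x_\beta)\big)
\Big\rangle+O(\epsilon),\qquad
F_\beta(u)={\rm Re}\,\omega\,e^{i[\Theta(x_\beta,0)+X(x_\beta)+u]} .
\label{signs}
\end{equation}
The functions $F_\beta$ are bounded by one, are 1-Lipschitz, and do not depend on
the signs. Coherence can thus arise only from a correlation between
$D^s(x_\beta)$ and $s_\beta$.

It remains to bound this correlation. We know nothing of how ${\cal S}^s$ depends
on the signs, so we allow the worst possible dependence. Only sources in the set
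$\Omega$ of points within $t+2|r|$ of some $x_\beta$ contribute to (\ref{signs}).
By the choice of $n$, its volume is $\lesssim N|r|^d$. By (\ref{source}) and
Markov's inequality, there is a number
\begin{equation}
\Lambda\lesssim N|r|^d\,et/\epsilon
\label{lam}
\end{equation}
such that $\int_0^t\int_\Omega|{\cal S}^s|\leq\Lambda$ with probability at least
$1-\epsilon$. For fixed $x$, let ${\cal D}\subset{\mathbb R}^N$ be the set of all
vectors $(D(x_\beta))_\beta$ produced in (\ref{D}) by arbitrary sources with
$\int_0^t\int_\Omega|{\cal S}|\leq\Lambda$. This set does not depend on $s$.
Discarding the exceptional event costs $2\epsilon$, so
\begin{equation}
|G(r,t)|\leq\frac1N\Big\langle\sup_{u\in{\cal D}}
\sum_\beta s_\beta F_\beta(u_\beta)\Big\rangle+O(\epsilon).
\label{sup}
\end{equation}

To remove the nonlinear functions we use the contraction principle of Ledoux and
Talagrand~\cite{lt}, in the way it is used to bound overfitting in statistical
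learning~\cite{bm}. For a bounded set ${\cal D}$ and 1-Lipschitz $F_\beta$, it
states that
\begin{equation}
{\mathbb E}_s\sup_{u\in{\cal D}}\sum_\beta s_\beta F_\beta(u_\beta)\leq
{\mathbb E}_s\sup_{u\in{\cal D}}\sum_\beta s_\beta u_\beta ,
\label{contr}
\end{equation}
where ${\mathbb E}_s$ is the average over the signs. To verify this, fix all signs
but $s_1$, and call the sum of the other terms $H(u)$. The average over $s_1$ is
\[
\tfrac12\sup_{u,u'}\,[H(u)+H(u')+F_1(u_1)-F_1(u_1')]\leq
\tfrac12\sup_{u,u'}\,[H(u)+H(u')+|u_1-u_1'|].
\]
By the symmetry between $u$ and $u'$, the right side equals the left side with
$F_1$ replaced by the identity. Repeating this for each $\beta$ gives
(\ref{contr}).

Because $D$ is linear in the source, the right side of (\ref{contr}) is at most
$\Lambda\,{\mathbb E}_s\sup|Y|$. The supremum is over $\Omega\times[0,t]$, and
\[
Y(y,\tau)=\sum_\beta s_\beta\,{\cal K}(y-x_\beta,\tau)
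\]
is a superposition of sound waves with random signs. The balls of radius $\delta$
about the points $y-x_\beta$ are disjoint. Applying the Sobolev inequality
$H^2\subset L^\infty$ in each ball, and then (\ref{kern}), we find
\begin{equation}
\sum_\beta|{\cal K}(y-x_\beta,\tau)|^2\lesssim\delta^{-d}
\sum_{|\alpha|\leq2}\delta^{2|\alpha|}\|\partial^\alpha{\cal K}\|_2^2
\lesssim\kappa^2\equiv|r|\,\delta^{-2d-1}.
\label{var}
\end{equation}
For the first derivatives of ${\cal K}$ the same argument gives
$\kappa^2/\delta^2$. So $Y$ has Lipschitz constant $\lesssim\sqrt N\kappa/\delta$,
and its supremum exceeds its maximum on a grid of mesh $\delta/\sqrt N$ by
$O(\kappa)$. Since $t,|r|\leq\ell^2$ and $\delta\geq1$, the number of grid points
is at most a fixed power of $\ell$, whatever the value of $L$. Hoeffding's
inequality with (\ref{var}), and a union bound over the grid, then give
${\mathbb E}_s\sup|Y|\lesssim\kappa\sqrt{\ln\ell}$.

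Combining this with (\ref{lam})--(\ref{contr}), we obtain
\begin{equation}
|G(r,t)|\lesssim\epsilon+\frac{et}{\epsilon}
\left(\frac{|r|}{\delta}\right)^{d+1/2}\sqrt{\ln\ell}
\leq\epsilon+\frac{A}{\epsilon}\,\frac{t}{\ell^2}\,M^{28/3}\sqrt{\ln\ell},
\end{equation}
because $|r|/\delta=M^{8/3}$ and $d\leq3$. For $t\leq t_M$ the last term is at most
$AM^{-2/3}/\epsilon=\epsilon$. This proves (\ref{res2}).

The bound on the condensate follows by averaging. Let $B$ be a cube of diameter
$M\ell$. By Jensen's inequality,
\[
S(0,t)/L^d\leq|B|^{-2}\int_Bdy\int_Bdy'\,G(y'-y,t).
\]
As $t_M$ decreases with $M$, the bound $|G|\lesssim\sqrt A\,(\ell/|y'-y|)^{1/3}$
holds throughout this integral; for $|y'-y|<\ell$ it is trivial. The integral is
then $\lesssim\sqrt A\,M^{-1/3}$, which completes the proof of ({\em ii}).

We can now compare with the finite-size scaling of Ref.~\cite{dms}, according to
which the condensate is complete after a time of order $L^z$. Take the state
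(\ref{kib}) in a box with $L\approx4\ell^{1+\gamma}$, for a small $\gamma>0$, and
let $\ell\to\infty$. The box holds a diverging number of independent domains, and
the energy per particle tends to that of the pure condensate. Nevertheless, by
({\em ii}), the condensate fraction tends to zero uniformly for
$t\leq\ell^{2-10\gamma}/\sqrt{\ln(2+\ell)}$. A law $t\propto L^z$ with a
coefficient independent of $\ell$ therefore requires
$z\geq(2-10\gamma)/(1+\gamma)$. Since $\gamma$ is arbitrary,
\begin{equation}
z\geq2 .
\end{equation}
One could retain $z=1$ in these boxes only with a velocity that depends on the
initial state. That velocity would be at most of order
$\ell^{-1+11\gamma}\sqrt{\ln\ell}$, a vanishing fraction of the speed of sound.

Let us describe the physical reason why the Josephson term does not order the gas.
It does change $G$ on the ballistic time scale, as (\ref{res1}) shows. But sound
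is generated by densities and phase gradients. Reversing the phase of a large
region alters these only on its surface, so the sound carries almost no
information about the relative phase of distant domains. That information could be
supplied only by the nonlinear stress, which is also the only term in (\ref{cons})
that changes $\nabla\times j$. The stress is of order $e$, and needs a time of
order $1/e$ to act. This is the time over which point vortices move through their
own spacing~\cite{vortex}, so the frozen picture should not be expected to last
beyond $t\sim\ell^2$.

The result has definite limits. It is a lower bound on the ordering time, and does
not show that ordering occurs. The power $M^{10}$ is surely not optimal, and our
constants say nothing about the measured value $3.4$. We used the exact
conservation of momentum, so lattice and projected versions of (\ref{gp}) are not
covered. Most importantly, the bound stops at a time of order $\hbar$ divided by
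the excitation energy per particle. In the much later stages of a single quench,
most of that energy resides in thermal phonons. We have not determined the
exponent in that regime, and our result does not contradict the values $z<2$
reported at non-zero temperature~\cite{groszek}.

To summarize, we have derived a diffusive speed limit on the spreading of
coherence directly from the GP equation, in $d=2$ and $3$ and uniformly in the
volume. A cold gas of independent domains of size $\ell$ needs a time at least
$m_a\ell^2/\hbar$, up to logarithms, before its coherence can spread
substantially, however strong the interactions. Ordering of such states at the
speed of sound is excluded.

\end{document}
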